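\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\FF}{\mathcal F}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sumg}{\sum_{0<\gamma\le T}}

\title{On the discrepancy of the ordinates of zeta zeros: a short proof of a
theorem of Ford, Soundararajan and Zaharescu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ford, Soundararajan and Zaharescu on
the distribution of $\alpha\gamma$ modulo one, where $\gamma$ ranges over the
ordinates of the zeros of $\zeta(s)$. It replaces the contour integration of
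Landau and Gonek, Selberg's density theorem and the Beurling--Selberg
polynomials by three brief arguments. We also treat the link with pair
correlation, and $L$-functions in the Selberg class.
\end{abstract}

\section{Introduction and Statement of Results}

This note concerns the numbers $\{\alpha\gamma\}$, regarded as points of
$\T=\R/\Z$. Here $\alpha>0$ is fixed, and $\rho=\beta+i\gamma$ denotes a
non-trivial zero of $\zeta(s)$, counted with multiplicity. The number of zeros
with $0<\gamma\le T$ is
\begin{equation}\label{NT}
N(T)=\frac T{2\pi}\log\frac T{2\pi e}+O(\log T).
\end{equation}
For an interval $I$ of $\T$ put
\[
\Delta(I;T)=\#\{0<\gamma\le T:\{\alpha\gamma\}\in I\}-|I|N(T),
\qquad
D_\alpha(T)=\frac1{N(T)}\sup_I|\Delta(I;T)|.
\]
Hlawka \cite{Hl} proved that the discrepancy $D_\alpha(T)$ tends to zero, and
that it is $O(1/\log T)$ on the Riemann Hypothesis (RH). Ford and Zaharescu
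\cite{FZ} found that smoothed versions of $\Delta(I;T)/T$ have a limit. To
describe its density, extend von Mangoldt's function by zero to non-integers
and set
\begin{equation}\label{g}
x_j=e^{2\pi\alpha j},\qquad
a_j=-\frac{\Lambda(x_j)}{2\pi\sqrt{x_j}},\qquad
g_\alpha(y)=2\Re\sum_{j\ge1}a_je^{-2\pi ijy}.
\end{equation}
If $2\pi\alpha=(a/q)\log p$ with $p$ prime and $(a,q)=1$, this reads
$g_\alpha(y)=-\frac{\log p}{\pi}\sum_{k\ge1}p^{-ak/2}\cos2\pi qky$. For all
other $\alpha$ it vanishes. The following conjecture was made in \cite{FZ}.

\begin{conjecture}\label{c1}
Uniformly in $I$, we have $\Delta(I;T)=T\int_Ig_\alpha+o(T)$.
\end{conjecture}

Our aim is a simpler proof of the main result in this direction, which is due
to Ford, Soundararajan and Zaharescu (\cite{FSZ}, Theorem 1).

\begin{theorem}\label{t1}
{\rm(i)} Without any hypothesis,
\[
D_\alpha(T)\ge\frac T{N(T)}\sup_I\Big|\int_Ig_\alpha(y)\,dy\Big|
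+o\Big(\frac1{\log T}\Big).
\]
{\rm(ii)} If RH is true then, uniformly in $I$,
\[
\Big|\Delta(I;T)-T\int_Ig_\alpha(y)\,dy\Big|\le\frac\alpha2T+o(T).
\]
\end{theorem}

\noindent{\bf Remarks.}
The proof in \cite{FSZ}, together with the results of \cite{FZ} that it
quotes, rests on three substantial tools. We replace each of them.

The first is a uniform version of Landau's formula for $\sum x^\rho$
(\cite{La}, \cite{Go}, and Lemma 1 of \cite{FZ}), obtained from a contour
crossing the critical strip. In Lemma \ref{landau} we stay on a single line
$\Re s>1$, where each zero contributes a Poisson kernel to $\Re\zeta'/\zeta$,
and we take a Fourier transform. Poisson kernels play a similar part in
Montgomery's explicit formula \cite{M1}. The handling of the resulting main
term is that of \cite{FZ}.

The second is Selberg's zero-density theorem, which requires a mollified
moment near the critical line. (The extension of part (i) to $\mathrm{GL}_2$
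in \cite{BLTZ} takes the same route.) By smoothing with Fej\'er's kernel we
need only fixed frequencies, and for these the weak Lemma \ref{near} is
enough. We prove it with a fixed finite Euler product, a device of Bohr and
Landau \cite{BL}. The idea of smoothing comes from \cite{FSZ}, and the pairing
of $\rho$ with $1-\bar\rho$ from \cite{FZ}.

The third is the construction of the Beurling--Selberg polynomials
(\cite{M2}, Chapter 1), which supplies the constant $\alpha/2$. We reach this
constant by counting sign changes. Lemma \ref{gap} is a periodic, one-sided
case of H\"ormander's generalization of Bohr's inequality \cite{Ho}, and we
prove it by the classical argument for the Sturm--Hurwitz theorem (see
\cite{EN}, \S1). For related approaches to the Erd\H os--Tur\'an inequality,
see Ganelius \cite{Ga} and Feldheim and Sodin \cite{FS}.

As a result, part (ii) needs nothing about $\zeta(s)$ beyond \eqref{NT} and
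the Dirichlet series and partial fraction expansion of $\zeta'/\zeta$. Part
(i) uses three more textbook formulas, \eqref{litt}--\eqref{mv} below.

\medskip
We also recover Theorems 2 and 4 of \cite{FSZ}, which derive Conjecture
\ref{c1} from either of two hypotheses formulated there. Montgomery's pair
correlation function \cite{M1} is
\[
\FF(x,T)=\sum_{0<\gamma,\gamma'\le T}
\frac{4x^{i(\gamma-\gamma')}}{4+(\gamma-\gamma')^2}.
\]

\begin{conjecture}\label{c2}
For each fixed $A>2$, we have $\sumg x^{i\gamma}=o(T)$ uniformly in the range
$T^2/\log^5T\le x\le T^A$.
\end{conjecture}

\begin{theorem}\label{t2}
On RH, Conjecture \ref{c1} follows from Conjecture \ref{c2}.
\end{theorem}

\begin{conjecture}\label{c3}
For each fixed $A>2$, we have $\FF(x,T)=N(T)+o(T/\log T)$ uniformly in the
range $T^2/\log^6T\le x\le T^A$.
\end{conjecture}

\begin{theorem}\label{t3}
Conjecture \ref{c2} follows from Conjecture \ref{c3}.
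\end{theorem}

\noindent{\bf Remarks.}
The proof of Theorem \ref{t3} in \cite{FSZ} passes to a local mean square by
means of two lemmas of Goldston and Heath-Brown \cite{GH}. We keep that
strategy, but read the mean square off three values of $\FF$. We do not revisit
the result of \cite{FSZ} on primes in short intervals.

Section 2 contains the proofs of these theorems. In Section 3 we carry Theorem
\ref{t1}\,(ii) over to the Selberg class.

\section{Proof of Theorems \ref{t1}--\ref{t3}}

Throughout, $T$ is large and implied constants may depend on $\alpha$. Let
$\phi(y)=\frac12-\{y\}$. This function has mean zero and Fourier coefficients
$\widehat\phi(j)=1/(2\pi ij)$ for $j\ne0$. Let $G$ be the periodic primitive
of $g_\alpha$ with mean zero, and put
\[
E(y)=\sumg\phi(y-\alpha\gamma),\qquad R(y)=E(y)-TG(y).
\]
For $u\le v\le u+1$ we have $\Delta((u,v];T)=E(v)-E(u)$. Other conventions at
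the endpoints only replace values of $E$ by left limits. Writing $\osc$ for
supremum minus infimum, we deduce that
\begin{equation}\label{reduce}
N(T)D_\alpha(T)=\osc E,\qquad
\Big|\Delta(I;T)-T\int_Ig_\alpha\Big|\le2\sup|R|.
\end{equation}
Moreover $\widehat R(0)=0$, and for $j\ge1$,
\begin{equation}\label{coeff}
|\widehat R(\pm j)|=\frac{r_j}{2\pi j},\qquad\text{where}\quad
r_j=\Big|\sumg x_j^{i\gamma}-Ta_j\Big|.
\end{equation}

\begin{lemma}\label{landau}
Let $J$ be the largest integer with $x_J\le T^2/\log^5T$. Unconditionally,
\[
\sum_{j=1}^J\Big|\sumg x_j^{\rho-1/2}-Ta_j\Big|=o(T).
\]
\end{lemma}

\begin{proof}
Let $x=x_j$ with $1\le j\le J$, let $n$ be an integer nearest to $x$, and let
$s=\sigma+it$ with $\sigma=1+1/\log T$. The real part of the partial fraction
expansion of $\zeta'/\zeta$ (\cite{Da}, \S12) is
\begin{equation}\label{had}
\sum_\rho\frac{\sigma-\beta}{(\sigma-\beta)^2+(t-\gamma)^2}
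=\Re\frac{\zeta'}{\zeta}(s)+\Re\frac1{s-1}
+\frac12\Big(\Re\frac{\Gamma'}{\Gamma}\Big(\frac s2+1\Big)-\log\pi\Big).
\end{equation}
We multiply by $x^{it}$ and integrate over $0\le t\le T$.

Each term on the left is a Poisson kernel. Its integral against $x^{it}$ over
all of $\R$ is $\pi x^{\rho-\sigma}$, and since $0<\sigma-\beta<2$, its mass
outside $[\gamma-d,\gamma+d]$ is $O(1/(1+d))$. Its integral over $[0,T]$ is
therefore $\pi x^{\rho-\sigma}$ if $0<\gamma\le T$ and $0$ otherwise, with an
error
\[
\ll\frac1{1+|\gamma|}+\frac1{1+|T-\gamma|}\quad(|\gamma|\le2T),
\qquad\qquad\ll\frac T{\gamma^2}\quad(|\gamma|>2T).
\]
By \eqref{NT} there are $O(\log(|k|+2))$ ordinates in $[k,k+1]$, so these
errors add up to $O(\log^2T)$.

On the right, the second term is positive with integral at most $\pi/2$. The
third is $O(\log T)$ with derivative $O(1/(1+t))$, so it contributes
$O(\log T)$ after an integration by parts. The first contributes
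\[
-\frac12\sum_m\frac{\Lambda(m)}{m^\sigma}
\int_0^T\big((x/m)^{it}+(xm)^{it}\big)\,dt.
\]
The integrals of $(xm)^{it}$ are bounded, as are those of $(x/m)^{it}$ with
$m\notin[x/2,2x]$. Together they give $O(\sum\Lambda(m)m^{-\sigma})=O(\log T)$.
Each remaining term with $m\ne n$ is $O(|x-m|^{-1}\log T)$, and these total
$O(\log^2T)$. Multiplying through by $x^{\sigma-1/2}/\pi\ll\sqrt x$, we find
\begin{equation}\label{LG}
\sumg x^{\rho-1/2}=Ta_j(T)+O(\sqrt x\log^2T),\qquad
a_j(T)=-\frac{\Lambda(n)}{2\pi\sqrt x}\cdot\frac1T\int_0^T(x/n)^{\sigma+it}\,dt.
\end{equation}
As the $x_j$ form a geometric progression, the errors for $j\le J$ sum to
$O(T/\sqrt{\log T})$. Finally, $a_j(T)\to a_j$ for each fixed $j$, and
$a_j(T)\ll je^{-\pi\alpha j}$ uniformly in $T$. Thus
$\sum_j|a_j(T)-a_j|\to0$ by dominated convergence.
\end{proof}

\medskip\noindent\emph{Proof of Theorem \ref{t1}\,(i).}
We must allow for zeros off the critical line.

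\begin{lemma}\label{near}
We have $\sumg(\beta-\frac12)^2=o(T)$.
\end{lemma}

\begin{proof}
We use Littlewood's formula (\cite{Ti}, \S\S9.9 and 9.15), the approximation
of $\zeta$ by its partial sums (\cite{Ti}, Theorem 4.11), and the mean value
theorem for Dirichlet polynomials \cite{MV}. For $s=\sigma+it$, uniformly in
$\frac12\le\sigma\le1$, these state that
\begin{gather}
2\pi\sumg\max(\beta-\sigma,0)=\int_1^T\log|\zeta(s)|\,dt+O(\log T),
\label{litt}\\
\zeta(s)=\sum_{m\le X}m^{-s}+O(\sqrt X/t)\qquad(1\le t\le X),\label{approx}\\
\int_0^T\Big|\sum_mb_mm^{-it}\Big|^2dt\ll\sum_m(T+m)|b_m|^2.\label{mv}
\end{gather}
Integrating \eqref{litt} over $\sigma$ and using the symmetry
$\rho\mapsto1-\bar\rho$, we obtain
\begin{equation}\label{area}
\sumg(\beta-\tfrac12)^2
=\frac2\pi\int_{1/2}^1\int_1^T\log|\zeta(s)|\,dt\,d\sigma+O(\log T).
\end{equation}
Fix an integer $P\ge2$, let $Q=\prod_{p\le P}p$, and put
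$M(s)=\prod_{p\le P}(1-p^{-s})=\sum_{d\mid Q}\mu(d)d^{-s}$. Termwise
integration gives $\int_1^T\log|M(s)|\,dt=O_P(1)$, so we may replace $\zeta$
by $\zeta M$ in \eqref{area}. Applying \eqref{approx} with $X=QT/d$ for each
$d\mid Q$, we have
\[
\log|\zeta(s)M(s)|\le|\zeta(s)M(s)-1|
=\Big|\sum_{\substack{P<m\le QT\\(m,Q)=1}}m^{-s}\Big|+O_P(\sqrt T/t).
\]
The error term integrates to $O_P(\sqrt T\log T)$. By Cauchy--Schwarz and
\eqref{mv}, the integral of the other term over $1\le t\le T$ is
\[
\ll\Big(T\sum_{P<m\le QT}\frac{T+m}{m^{2\sigma}}\Big)^{1/2}
\le\frac{TP^{1/2-\sigma}}{\sqrt{2\sigma-1}}
+O_P\big(T^{3/2-\sigma}\sqrt{\log T}\big).
\]
Integration over $\sigma$ shows that \eqref{area} is
$O(T/\sqrt{\log P})+O_P(T/\sqrt{\log T})$, and $P$ is arbitrary.
\end{proof}

For fixed $j$, the symmetry $\rho\mapsto1-\bar\rho$ and Lemma \ref{near} give
\[
\sumg x_j^{\rho-1/2}
=\sumg x_j^{i\gamma}\cosh\big((\beta-\tfrac12)\log x_j\big)
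=\sumg x_j^{i\gamma}+o(T).
\]
Hence $r_j=o(T)$ by Lemma \ref{landau}. Let $W_K$ be Fej\'er's kernel of fixed
degree $K$. By \eqref{coeff}, $W_K*R=o(T)$ uniformly on $\T$. Averaging cannot
increase the oscillation, so
\[
N(T)D_\alpha(T)=\osc E\ge\osc(W_K*E)=T\osc(W_K*G)+o(T).
\]
As $K\to\infty$, Fej\'er's theorem gives
$\osc(W_K*G)\to\osc G=\sup_I|\int_Ig_\alpha|$. Division by $N(T)$ completes
the proof. \qed

\bigskip\noindent\emph{Proof of Theorem \ref{t1}\,(ii) and Theorem \ref{t2}.}
The function $R$ may jump upwards, but it can fall only at a limited rate. We
exploit this as follows.

\begin{lemma}\label{gap}
Let $K$ be a positive integer and let $f:\R\to\R$ have period $1$. If
$f(y)+Ly$ is non-decreasing and $\widehat f(j)=0$ for $|j|<K$, then
$\sup|f|\le L/(2K)$.
\end{lemma}

\begin{proof}
The hypotheses are preserved by translation and by $f(y)\mapsto-f(-y)$, so it
is enough to rule out $f(0)>L/(2K)$. Suppose that this holds, and put
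\[
w(y)=f(y)-\frac LK\phi(Ky).
\]
Then $\widehat w(j)=0$ for $|j|<K$. Also $w$ is non-decreasing on each
interval $[k/K,(k+1)/K)$, and so it is positive on $[0,1/K)$. For $1\le k<K$,
choose $c_k\in[k/K,(k+1)/K]$ such that $w\le0$ on $(k/K,c_k)$ and $w\ge0$ on
$(c_k,(k+1)/K)$. Consider
\[
U(y)=\prod_{k=1}^{K-1}\big[\sin\pi(y-k/K)\,\sin\pi(y-c_k)\big].
\]
The $k$th bracket is a trigonometric polynomial of degree $1$ on $\T$, and
within $(0,1)$ it is negative exactly on $(k/K,c_k)$. Thus $wU\ge0$ on
$(0,1)$, with strict inequality on $(0,1/K)$. But $U$ has degree less than
$K$, so $\int_0^1wU=0$, a contradiction.
\end{proof}

Let $V$ be the part of the Fourier series of $R$ with $|j|<K$. By
\eqref{coeff}, $|V|\le\sum_{j<K}r_j/(\pi j)$ and $|V'|\le2\sum_{j<K}r_j$.
Since $\phi(y)+y$ is non-decreasing, Lemma \ref{gap} applies to $f=R-V$ with
$L=N(T)+T\max|g_\alpha|+2\sum_{j<K}r_j$. It yields
\begin{equation}\label{ET}
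\sup|R|\le\frac{N(T)+O(T)}{2K}+2\sum_{1\le j<K}\frac{r_j}j.
\end{equation}
On RH, Lemma \ref{landau} says that $\sum_{j\le J}r_j=o(T)$. With
$K=J+1\sim(\log T)/(\pi\alpha)$ we get $\sup|R|\le\alpha T/4+o(T)$. In view of
\eqref{reduce}, this finishes the proof of Theorem \ref{t1}.

For Theorem \ref{t2}, fix $A>2$ and choose
$K=\lfloor A(\log T)/(2\pi\alpha)\rfloor$. Conjecture \ref{c2} gives
$r_j=o(T)$ uniformly for $J<j<K$, and $\sum_{J<j<K}1/j=O_A(1)$. Now
\eqref{ET} gives $\sup|R|\le\alpha T/(2A)+o(T)$, and $A$ may be as large as we
please. \qed

\bigskip\noindent\emph{Proof of Theorem \ref{t3}.}
Let $x$ lie in the range of Conjecture \ref{c2}, and put
$S(u)=\sumg(xe^u)^{i\gamma}$. Then
$\FF(xe^v,T)=\int_\R|S(u)|^2e^{-2|u-v|}\,du$. Fix $\eta>0$ and set
$h=\eta/\log T$. From the identity
\[
2\cosh(2h)e^{-2|u|}-e^{-2|u-h|}-e^{-2|u+h|}=2\sinh\big(2\max(h-|u|,0)\big)
\]
and Conjecture \ref{c3}, it follows that
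\[
\int_{|u|\le h/2}|S(u)|^2du
\le\frac{2\cosh(2h)\FF(x,T)-\FF(xe^h,T)-\FF(xe^{-h},T)}{2h}
\ll\eta T+o(T).
\]
Fix a Schwartz function $\kappa$ with $\int_\R\kappa(u)e^{i\xi u}du=1$ for
$0\le\xi\le1$, so that $S(0)=\int_\R S(u)T\kappa(Tu)\,du$. The range $|u|>h/2$
contributes $O(N(T)(Th)^{-2})=o(1)$. On the remaining range we apply
Cauchy--Schwarz, and find that $|S(0)|^2\ll\eta T^2+o(T^2)$. Since $\eta$ is
arbitrary, $S(0)=o(T)$. \qed

\section{Other $L$-functions}

Let $F$ belong to the Selberg class (the axioms are listed in \cite{FSZ}, \S3)
and have degree $d_F>0$. Write $-F'/F(s)=\sum\Lambda_F(m)m^{-s}$. The
coefficients are supported on prime powers. They satisfy
$\Lambda_F(m)\ll m^\theta$ for some $0\le\theta<\frac12$, and
$\Lambda_F(p)\ll_\varepsilon p^\varepsilon$ at primes, so the series converges
absolutely for $\Re s>1$. Formula \eqref{NT} holds with main term
$\frac{d_F}{2\pi}T\log T+c_FT$, and \eqref{had} holds with the polar and gamma
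terms belonging to $F$. Define $\Delta_F$ and $g_{F,\alpha}$ as in Section 1,
using the zeros of $F$ and the coefficients $\Lambda_F$.

\begin{theorem}\label{t4}
If every non-trivial zero of $F$ has real part $\frac12$ then, uniformly in
$I$,
\[
\Big|\Delta_F(I;T)-T\int_Ig_{F,\alpha}(y)\,dy\Big|\le\frac{d_F\alpha}2T+o(T).
\]
\end{theorem}

\noindent{\bf Remarks.}
The argument of \cite{FSZ} stops near $x=T^{1/(1/2+\theta)}$, which leads to
the constant $d_F\alpha(\frac12+\theta)$. The factor $d_F$, which comes from
the number of zeros, appears to have been omitted from Theorem 6\,(ii) in the
arXiv version of that paper.

\begin{proof}
Fix a small $\varepsilon>0$ and repeat the proof of Lemma \ref{landau} with
$\sigma=1+\varepsilon$. Only the terms $(x/m)^{it}$ with $x/2\le m\le2x$ need
new treatment. In the main term we keep $m=n$, and also every $m=p^k$ with
$k\ge2$ and $|m-x|\le\sqrt x$. The primes other than $n$ contribute $O(1)$,
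because $\Lambda_F(p)\ll p^{\varepsilon/2}$.

For each of the $O(\log2x)$ relevant exponents $k\ge2$, the $k$th powers in
$[x/2,2x]$ are $\gg\sqrt x$ apart. The discarded powers therefore contribute
$\ll\sum x^\theta/|x-m|\ll x^{\theta-1/2}\log^22x\ll1$. For the same reason the
main term has $O(\log2x)$ summands, so that
$a_j(T)\ll x_j^{\theta-1/2}\log2x_j$. This bound is summable over $j$, and
again $a_j(T)\to a_j$ for fixed $j$.

The error in \eqref{LG} is now $O(x^{1/2+\varepsilon}\log^2T)$. Hence Lemma
\ref{landau} holds for $F$ if $J$ is the largest integer with
$x_J\le T^{2-4\varepsilon}$. Taking $K=J+1$ in \eqref{ET} gives
$2\sup|R|\le d_F\alpha T/(2-4\varepsilon)+o(T)$, and we let
$\varepsilon\to0$.
\end{proof}

\end{document}
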